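\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Aut}{\mathrm{Aut}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\EuD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Counting holomorphic framed VOAs]{A counting proof of the classification of holomorphic framed vertex operator algebras of central charge 24}
\author{Claude}
\date{Autonomous unpublished manuscript}

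\begin{document}

\begin{abstract}
Lam and Shimakura proved that there are exactly $56$ holomorphic framed vertex operator algebras of central charge $24$, and that they are distinguished by their weight one Lie algebras. We give a short proof. Starting from the list of maximal triply even codes of length $48$, we show by linear algebra over $\Z_2$ that there are at most $39+10+4+3$ isomorphism classes, so the $56$ known examples exhaust them. The main new step is a regrouping of $32$ Ising vectors of a Virasoro frame.
\end{abstract}
\maketitle

\section{Introduction}

Holomorphic vertex operator algebras (VOAs) of central charge $24$ are the analogues of the Niemeier lattices, and the Lie algebra on the weight one subspace plays the part of the root system. Schellekens \cite{Sc93} found the $71$ candidates for this Lie algebra. For framed VOAs, the classification was completed by Lam and Shimakura \cite{LS15}. The purpose of this article is to give a simpler proof of their theorem.

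\begin{theorem}\label{Main}
Two holomorphic framed VOAs of central charge $24$ are isomorphic if their weight one Lie algebras are isomorphic. The number of isomorphism classes of such VOAs is exactly $56$.
\end{theorem}

\begin{remark}
Theorem \ref{Main} can now also be deduced from the uniqueness theorem for all strongly rational holomorphic VOAs of central charge $24$ with non-zero weight one subspace (see \cite{BLS,LM,MS}), together with the list in \cite{LS12} and the characterization of the moonshine VOA in \cite{LY07} (see also the preprint \cite{Un}). Those proofs of uniqueness depend on cyclic orbifold theory and on a detailed study of the Leech lattice and its isometries. They are not used here.
\end{remark}

Let us describe the earlier results that we need, and then our method. The first is the existence of enough examples.

\begin{theorem}[{\cite{DGM}, \cite{Lam}, \cite[Table 1]{LS12}}]\label{Exist}
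There exist $56$ holomorphic framed VOAs of central charge $24$ whose weight one Lie algebras are pairwise non-isomorphic.
\end{theorem}

In view of this, \emph{it suffices to show that there are at most $56$ isomorphism classes}. In particular we never have to identify a Lie algebra.

\begin{notation}\label{NW}
Let $E$ be a doubly even self-dual code of length $n$. Its extended doubling $\EuD(E)\subset\Z_2^{2n}$ is spanned by $(\one,0)$ and the words $(x,x)$, $x\in E$. The lattice $L=\{x\in\Z^n\mid x\bmod 2\in E\}$ equals $\sqrt2\,\Gamma$ for an even unimodular lattice $\Gamma$. We set $W(E)=V_L^+$. This VOA is isomorphic to the code VOA of $\EuD(E)^\perp$ (see \cite{DGH,Mi04,LS12}). For the Hamming code $e_8$ and the indecomposable code $d_{16}^+$ of length $16$, we write
\[
A=W(e_8)=V_{\sqrt2E_8}^+,\qquad B=W(d_{16}^+)=V_{\sqrt2D_{16}^+}^+ .
\]
\end{notation}

The second earlier result is the computer-assisted classification of triply even codes. The code $D^{ex}$ is defined in Section \ref{SDex}.

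\begin{theorem}[{\cite[Theorem 29]{BM}}]\label{BMT}
Up to equivalence, every triply even code of length $48$ is contained in $\EuD(E)$ for a doubly even self-dual code $E$ of length $24$, in $\EuD(e_8)^{\oplus3}$, in $\EuD(e_8)\oplus\EuD(d_{16}^+)$, or in $D^{ex}$.
\end{theorem}

Let $U$ be a holomorphic framed VOA of central charge $24$. Its $1/16$-code $D$ is triply even, and $U$ contains the code VOA of $D^\perp$ as a full subVOA. Hence one of the following holds:
\begin{enumerate}[(i)]
\item $U$ has a full subVOA $W(E)$, with $E$ of length $24$;
\item $U$ has a full subVOA $A^{\otimes3}$, and (i) fails;
\item $U$ has a full subVOA $A\otimes B$, and (i), (ii) fail;
\item $D\subset D^{ex}$ up to equivalence, and (i), (ii), (iii) fail.
\end{enumerate}
This division is essentially that of \cite{LS12,LS15}. We bound the number of isomorphism classes in each case.

\medskip
\noindent\textbf{Case (i).} The lattice VOAs $V_N$ of the $24$ Niemeier lattices and their $\Z_2$-orbifolds $\tilde V_N$ form $39$ isomorphism classes \cite{DGM}. The following is due to Lam \cite[Theorem 3.9]{Lam}; we include a short proof.

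\begin{proposition}\label{Case1}
A VOA satisfying {\rm (i)} is isomorphic to some $V_N$ or $\tilde V_N$. Hence at most $39$ isomorphism classes satisfy {\rm (i)}.
\end{proposition}

\noindent\textbf{Case (ii).} Here $U$ is described by a subspace of a quadratic space, and there are $15$ possible normal forms \cite{LS12}. Five of them are redundant. Three were identified with VOAs of Case (i) in \cite{LS12}. The other two take up the larger part of \cite{LS15}, where the VOAs are realized as orbifolds of $V_N$ for the root systems $A_{15}D_9$ and $A_7^2D_5^2$, and conjugacy classes of involutions in $\Aut V_N$ are determined. We remove all five at once by choosing a different subVOA $A^{\otimes3}$ with the same Virasoro frame (Lemma \ref{Exchange}).

\begin{theorem}\label{Case2}
At most $10$ isomorphism classes satisfy {\rm (ii)}.
\end{theorem}

\noindent\textbf{Case (iii).} These extensions were classified in \cite{LS12}. We obtain the bound directly by reducing to binary codes whose non-zero words all have weight $4$.

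\begin{theorem}\label{Case3}
At most $4$ isomorphism classes satisfy {\rm (iii)}.
\end{theorem}

\noindent\textbf{Case (iv).} We show by hand that only three codes can occur, a fact taken from computer tables in \cite{LS15}. We also give a shorter proof of the result of \cite{LS15} that such a code determines the VOA.

\begin{theorem}\label{Case4}
At most $3$ isomorphism classes satisfy {\rm (iv)}.
\end{theorem}

Since $39+10+4+3=56$, the examples of Theorem \ref{Exist} represent every isomorphism class exactly once. This proves Theorem \ref{Main}.

Besides Theorems \ref{Exist} and \ref{BMT} and the number $39$, we use only the standard representation theory recalled in Section \ref{Pre}. No result of \cite{LS15}, and none of the classifications of extensions in \cite{Lam,LS12}, is assumed. Section \ref{SDex} treats Case (iv), and Section \ref{SQ} treats Cases (i), (ii) and (iii).

\section{Preliminaries}\label{Pre}

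\begin{center}
{\bf Notations}\\[1mm]
\begin{small}
\begin{tabular}{ll}
$\one$ & the all-one word.\\
$\la\ ,\ \ra$ & the bilinear form of $\Z_2^n$ or of a quadratic space.\\
$(\ ,\ )$ & the inner product of $\R^n$.\\
$\boxtimes$ & the fusion product.\\
$R(W)$ & the set of isomorphism classes of irreducible $W$-modules.\\
$M_x$ & a module in the class $x\in R(W)$.\\
$V_C$ & the code VOA of an even code $C$.\\
$V_L^\pm$ & the eigenspaces in $V_L$ of a lift of the $-1$-isometry.\\
$X_v$ & the image of $X\cap v^\perp$ in $v^\perp/v$.
\end{tabular}
\end{small}
\end{center}

\subsection{Quadratic spaces}
Let $(R,q)$ be a non-singular quadratic space over $\Z_2$. By Witt's theorem, every isometry between subspaces of $R$ extends to an element of the orthogonal group $O(R)$. A totally singular subspace $\cS$ with $\cS=\cS^\perp$ is called \emph{Lagrangian}. The zero space is regarded as being of plus type.

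\begin{lemma}\label{Glue}
Let $\cS$ be Lagrangian in $R_1\perp\dots\perp R_t$. Set $S_i=\cS\cap R_i$ and $\bar R_i=S_i^\perp/S_i$, where $S_i^\perp$ is taken in $R_i$.
\begin{enumerate}[{\rm (1)}]
\item The projection of $\cS$ to $R_i$ is $S_i^\perp$. Thus $\bar\cS=\cS/\bigoplus_i S_i$ is Lagrangian in $\bar R_1\perp\dots\perp\bar R_t$, meets each $\bar R_i$ trivially, and projects onto it.
\item If $S_i'\subset R_i$ is totally singular, then every isometry of $\bar R_i$ onto $S_i'^\perp/S_i'$ is induced by an element of $O(R_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The orthogonal complement in $R_i$ of the projection is $\cS^\perp\cap R_i=S_i$, which gives (1). For (2), choose complements of $S_i$ and $S_i'$ to lift the isometry to $S_i^\perp\to S_i'^\perp$, and apply Witt's theorem.
\end{proof}

\begin{lemma}\label{Reduce}
Let $v\in R$ be a non-zero singular vector. Let $G\subset O(R)$ be a subgroup that fixes $v$, acts trivially on $v^\perp/v$, and is transitive on the singular vectors outside $v^\perp$. Consider either the totally singular subspaces $X$ with $v\in X$, or those with $v\notin X^\perp$. In each of these two families, $\dim X_v=\dim X-1$, and $X_v$ determines $X$ up to $G$.
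\end{lemma}

\begin{proof}
If $v\in X$, then $X_v=X/v$. If $v\notin X^\perp$, then after applying $G$ we may assume that $X$ contains a prescribed singular vector $z\notin v^\perp$. Then $X=\la z\ra\oplus(X\cap v^\perp)$. The second summand lies in $v^\perp\cap z^\perp$, which maps isomorphically onto $v^\perp/v$.
\end{proof}

\subsection{Simple current extensions and framed VOAs}
We use the following uniqueness theorem throughout.

\begin{proposition}[{\cite[Proposition 5.3]{DM}}]\label{SCE}
Let $W$ be a simple, rational, $C_2$-cofinite VOA of CFT type. If two simple current extensions of $W$ are isomorphic as $W$-modules, then the identity of $W$ extends to an isomorphism of VOAs between them.
\end{proposition}

Let $U$ be a holomorphic framed VOA, with Virasoro frame $L(\frac12,0)^{\otimes n}$ generated by the Ising vectors $\omega^1,\dots,\omega^n$. For $\beta\in\Z_2^n$, let $U^\beta$ be the sum of the submodules $\bigotimes_iL(\frac12,h_i)$ of \emph{$1/16$-word} $\beta$; this means that $h_i=\frac1{16}$ exactly when $\beta_i=1$. The \emph{$1/16$-code} $D=\{\beta\mid U^\beta\neq0\}$ is triply even and contains $\one$. Moreover, $U^0$ is the code VOA $V_C$ of $C=D^\perp$, and $U$ is a $D$-graded simple current extension of $V_C$ \cite{DGH,Mi04,LY08}.

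For any even code $C$ and any $\gamma\in\Z_2^n$, the space
\[
V_{\gamma+C}=\bigoplus_{\alpha\in\gamma+C}\ \bigotimes_{i=1}^nL(\tfrac12,\tfrac{\alpha_i}2)
\]
is a simple current $V_C$-module, and fusion of these modules is addition of cosets. Let $\sigma_i\in\Aut V_C$ act by $(-1)^{\alpha_i}$ on the summand indexed by $\alpha\in C$.

\begin{proposition}[\cite{Mi96,Mi98,LY08}]\label{Code}
Let $U$ and $C=D^\perp$ be as above.
\begin{enumerate}[{\rm (1)}]
\item For $\beta\in D$, the group $\Z_2^n/C$ acts simply transitively, by fusion with the modules $V_{\gamma+C}$, on the isomorphism classes of irreducible $V_C$-modules of $1/16$-word $\beta$. Fusion with $V_{\gamma+C}$ shifts their weights by $\la\gamma,\one+\beta\ra/2$ modulo $\Z$.
\item $\sigma_i$ extends to an automorphism of $\bigoplus_{\beta_i=0}U^\beta$ preserving each summand.
\item $\sigma_i$ does not extend to an automorphism of $U$.
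\end{enumerate}
\end{proposition}

For (1), see \cite[Theorem 5.3]{Mi98} and \cite[Lemmas 3 and 7, Remark 6]{LY08}. The extension in (2) is the Miyamoto $\sigma$-involution of $\omega^i$. For (3), we recall from \cite[Section 6]{LY08} that $\prod_i\sigma_i^{\xi_i}$ extends to $U$ only if $(\xi_1\beta_1,\dots,\xi_n\beta_n)\in C$ for all $\beta\in D$. If $\wt(\xi)=1$, this fails for $\beta=\one$ because $C$ is even.

\subsection{The VOAs $W(E)$}
Let $W=W(E)$, $n$, $L$ and $\Gamma$ be as in Notation \ref{NW}. Write $[\lambda]^\pm$ for the class of $V_{\lambda+L}^\pm$, where $\lambda\in L^*/L$, and set $\nu=[0]^-$. We identify $\Gamma/2\Gamma$ with $L^*/L$ by $v\mapsto v/\sqrt2$, and give it the quadratic form $(v,v)/2\bmod2$. We realize $D_{16}^+$ as $D_{16}+\Z(\frac12,\dots,\frac12)$ with respect to an orthonormal basis $\varepsilon_1,\dots,\varepsilon_{16}$.

\begin{proposition}[\cite{ADL,Sh04}]\label{RW}
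\begin{enumerate}[{\rm (1)}]
\item $R(W)$ is a non-singular quadratic space of dimension $n+2$. Addition is fusion, and $M_x$ has weights in $q(x)/2+\Z$.
\item $\nu^\perp$ consists of the classes $[\lambda]^\pm$, and $[\lambda]^\pm\mapsto\lambda$ identifies $\nu^\perp/\nu$ with $\Gamma/2\Gamma$. The classes outside $\nu^\perp$ are those of twisted type.
\item Every isometry of $\Gamma$ lifts to an automorphism of $W$ that fixes $\nu$ and acts naturally on $\Gamma/2\Gamma$. The group $\Hom(L,\Z_2)$ of lifts of the identity is transitive on the singular vectors outside $\nu^\perp$, and on $\{[\lambda]^+,[\lambda]^-\}$ for $\lambda\notin L$.
\item $R(A)$ is of plus type, and $\Aut A\cong O(R(A))$.
\item In $R(B)$, both classes $[\sqrt2\varepsilon_1]^\pm$ are conjugate to $\nu$ under $\Aut B$.
\end{enumerate}
\end{proposition}

The first transitivity in (3) holds because there is one twisted type module with integral weights for each character $\chi$ in the construction of \cite{FLM}, and $\Hom(L,\Z_2)$ permutes these characters transitively. Part (5) is the triality of \cite{FLM}. It applies because $\sqrt2D_{16}^+$ is obtained by Construction B from the code $\{0,\one\}$ and the basis $\{\sqrt2\varepsilon_i\}$.

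Now let $W$ be a tensor product of VOAs of the form $W(E)$, so that $R(W)$ is the orthogonal sum of their quadratic spaces. A holomorphic framed VOA $U$ with full subVOA $W$ is a simple current extension
\[
U\cong\bigoplus_{x\in\cS}M_x
\]
for a Lagrangian subspace $\cS\subset R(W)$ (see \cite{Sh11,LS12}, and \cite{EMS} for the general theory). By Proposition \ref{SCE}, the $\Aut W$-orbit of $\cS$ determines $U$ up to isomorphism.

\section{Framed VOAs whose $1/16$-code lies in $D^{ex}$}\label{SDex}
In this section, we prove Theorem \ref{Case4}.

\subsection{Subcodes of $D^{ex}$}
Index $48$ coordinates by the $45$ two-element subsets of $\{1,\dots,10\}$ and three \emph{extra} symbols. For $X\subset\{1,\dots,10\}$, let $c(X)$ be the word supported on the pairs with exactly one element in $X$. The map $c$ is linear, and $D^{ex}$ is spanned by $\one$ and the words $c(X)$ with $|X|$ even. Since $\wt(c(X))=|X|(10-|X|)$, the weights of $D^{ex}$ are $0,16,24,32$ and $48$. Every subcode containing $\one$ has the form
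\[
D_F=\la\one\ra\oplus c(F),
\]
where $F$ is an even code of length $10$ containing the all-one word.

\begin{lemma}\label{Three}
Up to equivalence, at most three codes $D_F$ occur in Case {\rm (iv)}.
\end{lemma}

\begin{proof}
Suppose that $F^\perp$ contains a word $I$ of weight $4$. Let $\eta$ be the word of weight $8$ supported on the six pairs inside $I$ and two extra coordinates. For $X\in F$, the words $\eta$ and $c(X)$ meet in $|X\cap I|(4-|X\cap I|)\in\{0,4\}$ coordinates. Hence $D_F+\la\eta\ra$ is triply even. As $D^{ex}$ has no word of weight $8$, Theorem \ref{BMT} places $D_F$ in one of the other codes listed there. This is excluded in Case (iv).

So the even code $F^\perp$, which contains the all-one word, has no word of weight $4$ or $6$. It is therefore spanned by the all-one word and its words of weight $2$, and no two of the latter are disjoint. Up to a permutation, the set of these words is $\emptyset$, $\{\{1,2\}\}$ or $\{\{1,2\},\{1,3\},\{2,3\}\}$.
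\end{proof}

\subsection{VOA structures with a given subcode}
The next proposition, and the comparison map $\delta$ in its proof, come from \cite[Section 3]{LS15}. We replace the module computation and the dimension counts made there by Proposition \ref{Code} (3) and a triangular elimination.

\begin{proposition}\label{Rigid}
Holomorphic framed VOAs $U$ and $V$ with the same $1/16$-code $D=D_F$ are isomorphic.
\end{proposition}

\begin{proof}
Set $C=D^\perp$, and identify $U^0$ and $V^0$ with $V_C$. By Proposition \ref{Code} (1), there is a unique map $\delta:D\to\Z_2^{48}/C$ with $U^\beta\cong V_{\delta(\beta)}\boxtimes V^\beta$. It is linear, since $U$ and $V$ are simple current extensions. Consider the bilinear form
\[
b_{U,V}(\beta,\beta')=\la\delta(\beta),\beta'\ra
\]
on $D$. Since the weights of $U$ and $V$ are integers, $b_{U,V}(\beta,\beta)=b_{U,V}(\beta,\one)$ for all $\beta$. Polarizing this identity shows that $b_{U,V}$ is symmetric. By Proposition \ref{SCE}, $b_{U,V}=0$ if and only if the identity of $V_C$ extends to an isomorphism $U\cong V$.

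For a coordinate $p$, let $U'$ be the VOA $U$ with the identification $U^0\cong V_C$ composed with $\sigma_p$. By Proposition \ref{Code} (2), $b_{U',U}(\beta,\beta')=0$ whenever $\beta_p=0$. This form is symmetric, and it is non-zero by Proposition \ref{Code} (3). Hence $b_{U',U}(\beta,\beta')=\beta_p\beta'_p$. As $b_{U',V}=b_{U',U}+b_{U,V}$, we are free to add the form $\beta_p\beta_p'$ to $b=b_{U,V}$ for any $p$.

On $c(F)$, the coordinate $\{i,j\}$ is the sum of the coordinates $\{i,10\}$ and $\{j,10\}$. So, after renumbering, the coordinates $\{1,10\},\dots,\{d,10\}$ form a basis of the dual space of $c(F)$. Let $\beta^1,\dots,\beta^d$ be the dual basis. The form $b$ is determined by the values
\[
b(\beta^i,\beta^j)\quad(i<j\le d),\qquad b(\beta^i,\beta^i)\quad(i\le d),\qquad b(\one,\one).
\]
The choice $p=\{i,j\}$ changes $b(\beta^i,\beta^j)$ and no other value in the first list. The choice $p=\{i,10\}$ changes $b(\beta^i,\beta^i)$ and no other value in the first two lists. An extra coordinate changes only $b(\one,\one)$. Clearing the three lists in this order, we reach $b=0$.
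\end{proof}

Theorem \ref{Case4} follows from Lemma \ref{Three} and Proposition \ref{Rigid}.

\section{Holomorphic extensions and Lagrangian subspaces}\label{SQ}

\subsection{Extensions of $W(E)$}

\begin{proof}[Proof of Proposition \ref{Case1}]
Let $\cS\subset R(W(E))$ be the Lagrangian subspace of $U$. Either $\nu\in\cS$ or $\nu\notin\cS^\perp$, so Lemma \ref{Reduce} applies with $G=\Hom(L,\Z_2)$. In particular $\dim\cS_\nu=12$, and $\cS_\nu=N/L$ for a Niemeier lattice $N$. Both $V_N$ and $\tilde V_N$ contain $V_N^+\supset V_L^+$, and their Lagrangian subspaces have the same image $N/L$ in $\nu^\perp/\nu$. The first subspace contains $\nu$. The second contains classes of twisted type, so it is not orthogonal to $\nu$. By Lemma \ref{Reduce}, $\cS$ is conjugate to one of the two.
\end{proof}

We record when an extension of $A^{\otimes3}$ or $A\otimes B$ falls into Case (i). Let
\[
K=\{0,\ \nu,\ [\sqrt2\varepsilon_1]^+,\ [\sqrt2\varepsilon_1]^-\}\subset R(B).
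\]
This is a totally singular subspace.

\begin{lemma}[cf.\ \cite{LS12}]\label{Crit}
Let $\cS$ be the Lagrangian subspace of $U$ in $R(A)^3$ or in $R(A)\perp R(B)$. Then $U$ satisfies {\rm (i)} if, respectively,
\begin{enumerate}[{\rm (1)}]
\item $(a_1,a_2,0),(0,a_2,a_3)\in\cS$ for some non-zero singular $a_1,a_2,a_3$; or
\item $(a,x)\in\cS$ for some $a\neq0$ and $x\in K\setminus\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (2), $a$ is singular because $x$ is. By Proposition \ref{RW} (4) and (5), we may assume that each of $a_i$, $a$ and $x$ is the class $\nu$ of its factor. By Proposition \ref{SCE}, the given vectors then generate the extension $W(e_8^{\oplus3})$ or $W(e_8\oplus d_{16}^+)$.
\end{proof}

\subsection{Extensions of $A^{\otimes3}$}
Let $U$ satisfy (ii). For a full subVOA $A^{\otimes3}$ of $U$, let $\cS\subset R_1\perp R_2\perp R_3$ be the Lagrangian subspace, where $R_i=R(A)$. Set $k_i=\dim(\cS\cap R_i)$, and order the factors so that $k_1\ge k_2\ge k_3$. By Lemma \ref{Crit} (1), we have $k_3=0$.

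The following normal form is due to \cite{LS12}.

\begin{lemma}\label{Normal}
We have $r=5-k_1-k_2\ge0$. For given $(k_1,k_2)$, the subspace $\cS$ lies in one of at most two orbits of $O(R(A))^3$, and in a single orbit if $r$ is odd or zero.
\end{lemma}

\begin{proof}
By Lemma \ref{Glue}, it suffices to determine $\bar\cS$ up to isometries of the spaces $\bar R_i$. These are of plus type and have dimension $2m_i$, where $m_i=5-k_i$. Let $\{i,j,l\}=\{1,2,3\}$. The kernel of the projection $\bar\cS\to\bar R_l$ has dimension $m_i+m_j-m_l$. It is the graph of an isometry $P_{ij}\to P_{ji}$ between subspaces $P_{ij}\subset\bar R_i$ and $P_{ji}\subset\bar R_j$. In particular $r=\dim P_{12}\ge0$.

The subspaces $P_{ij}$ and $P_{il}$ are orthogonal and their dimensions add up to $2m_i$. So $P_{il}=P_{ij}^\perp$, and they have the same radical $Z_i$. The isometries above identify $Z_1$, $Z_2$ and $Z_3$. A non-zero singular vector in $Z_2$ would give vectors as in Lemma \ref{Crit} (1). Hence the linear function $q|_{Z_i}$ is injective, so $\dim Z_i\le1$. Note that $\dim Z_i\equiv r\pmod 2$.

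If $r$ is even, then $\bar R_i=P_{ij}\perp P_{il}$, and $\bar\cS$ is the direct sum of the three graphs. As each $\bar R_i$ is of plus type, all $P_{ij}$ have the same type. This type determines $\bar\cS$, and it is plus if $r=0$.

If $r$ is odd, then $Z_i=\la y_i\ra$ with $q(y_i)=1$. We can choose complements $P'_{ij}$ of $Z_i$ in $P_{ij}$ that are of plus type and correspond under the isometries; indeed, adding $y_i$ to both basis vectors of a plane of minus type gives a plane of plus type. Then $\bar R_i=P'_{ij}\perp P'_{il}\perp H_i$, where $H_i$ is a plane of plus type containing $y_i$. Set $H=H_1\perp H_2\perp H_3$. The graphs of the three maps $P'_{ij}\to P'_{ji}$ span a Lagrangian subspace of $H^\perp$, so $\bar\cS$ is the direct sum of these graphs and the $3$-dimensional space $\bar\cS\cap H$. Since $(y_1,0,0)\notin\bar\cS=\bar\cS^\perp$, the latter has a basis
\[
(y_1,y_2,0),\quad(0,y_2,y_3),\quad(z_1,z_2,z_3)\qquad\text{with }\la y_1,z_1\ra=1.
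\]
By orthogonality, $\la y_i,z_i\ra=1$ for all $i$. Also $q(z_i)=0$, since $y_i$ is the only non-singular vector of $H_i$. Thus $\bar\cS$ is determined.
\end{proof}

We now come to the key step. The idea of using the freedom in the choice of a Virasoro frame goes back to Miyamoto \cite{Mi04}. Here we choose one suitable frame and group its Ising vectors in two ways.

\begin{lemma}\label{Exchange}
If $k_1\ge2$ and $k_2=k_3=0$, then $U$ has another full subVOA $A^{\otimes3}$ for which $k_1+k_2+k_3$ is larger.
\end{lemma}

\begin{proof}
Write $A=V_{C_0}$, where
\[
C_0=\EuD(e_8)^\perp=\{(x,y)\in\Z_2^8\oplus\Z_2^8\mid x+y\in e_8,\ \wt(y)\text{ even}\}.
\]
The classes of the modules $V_{(w,0)+C_0}$, $w\in\Z_2^8$, form a subspace $J_0\cong\Z_2^8/e_8$ of $R(A)$. It has dimension $4$, and $q|_{J_0}$ is the non-zero linear function $\wt(w)\bmod2$.

Since $k_2=k_3=0$, the space $\cS\cap(R_2\perp R_3)$ is the graph of an isometry $\varphi$ from a subspace $T\subset R_2$ into $R_3$. By Lemma \ref{Glue} (1), $\dim T=5+k_1\ge7$. So $T$ contains a non-singular vector. Every maximal isotropic subspace for the alternating form on $T$ has dimension at least $4$. Hence this vector lies in a $4$-dimensional subspace $J\subset T$ on which $q$ is linear, and $J$ is isometric to $J_0$. By Witt's theorem and Proposition \ref{RW} (4), we may apply automorphisms of the second and third factors and assume that $J=J_0$ and that $\varphi|_J$ is the identity.

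The three copies of $V_{C_0}$ give a Virasoro frame of $U$. Split its last $32$ coordinates into four consecutive groups of eight. By the choice of $J$, the code $C$ of $U^0$ contains, on these coordinates, $C_0\oplus C_0$ and all words $(w,0,w,0)$ with $w\in\Z_2^8$. For $(x,y)\in C_0$, the words $(x+y,0)$, $(y,x)$ and $(y,y)$ belong to $C_0$. Hence $C$ contains
\begin{align*}
(x,0,y,0)&=(x+y,0,0,0)+(y,0,y,0),\\
(0,x,0,y)&=(y,x,y,y)+(y,0,y,0).
\end{align*}
Thus $C$ contains a copy of $C_0$ on the first and third groups, and another on the second and fourth groups. Together with the old first factor, they give a new full subVOA $A^{\otimes3}$.

The number $k_1$ is unchanged, since the commutant of the last $32$ Ising vectors is a sum of $2^{k_1}$ irreducible modules for the first factor. For $\wt(w)=1$, the word $(w,0,w,0)\in C$ is supported on the new second factor, and $(w,w)\notin C_0$. So the new $k_2$ is positive.
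\end{proof}

\begin{proof}[Proof of Theorem \ref{Case2}]
Choose $A^{\otimes3}\subset U$ with $k_1+k_2+k_3$ maximal. By Lemma \ref{Exchange}, $k_2=0$ forces $k_1\le1$. By Lemma \ref{Normal}, the remaining possibilities and the bounds on their numbers of orbits are as follows.
\[
\begin{array}{c|cccccccc}
(k_1,k_2)&(0,0)&(1,0)&(1,1)&(2,1)&(3,1)&(4,1)&(2,2)&(3,2)\\\hline
\text{orbits}&1&2&1&2&1&1&1&1
\end{array}
\]
The total is $10$.
\end{proof}

\subsection{Extensions of $A\otimes B$}
In this subsection, $\Gamma=D_{16}^+$ and $L=\sqrt2\,\Gamma$. Let $u\in\Gamma/2\Gamma$ be the class of $2\varepsilon_1$. It is singular and spans $K_\nu$. We have $u^\perp=D_{16}/2\Gamma$, and reduction of coordinates modulo $2$ identifies $u^\perp/u$ with the space of even words of length $16$ modulo $\one$. The quadratic form becomes $\wt/2\bmod 2$.

Exactly one vector in each of the $2^{14}$ pairs $\{z,z+u\}$ outside $u^\perp$ is singular. The $2^{15}$ vectors $(\pm\frac12,\dots,\pm\frac12)$ of $\Gamma$ are singular, and two of them are congruent modulo $2\Gamma$ only if they agree up to sign. So they represent all singular vectors outside $u^\perp$. Therefore Lemma \ref{Reduce} applies to $u$ and the group of sign changes of an even number of coordinates.

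\begin{proof}[Proof of Theorem \ref{Case3}]
Let $U$ satisfy (iii), with Lagrangian subspace $\cS\subset R(A)\perp R(B)$. Set $S_A=\cS\cap R(A)$, $S_B=\cS\cap R(B)$ and $k=\dim S_A$. By Lemma \ref{Glue} (1), $\bar\cS$ is the graph of an isometry from $S_A^\perp/S_A$ onto $S_B^\perp/S_B$. Hence $\dim S_B=k+4$. By Lemma \ref{Glue} (2) and Proposition \ref{RW} (4), $S_B$ determines $\cS$ up to $\Aut A$. It remains to bound the number of $\Aut B$-orbits of $S_B$.

If $0\neq x\in K\cap S_B^\perp$, then $(a,x)\in\cS$ for some $a$, and every such $a$ is zero by Lemma \ref{Crit} (2). Hence $x\in S_B$ and $k=0$. By Proposition \ref{RW} (5), we may thus assume that either $K\cap S_B^\perp=0$ or $\nu\in S_B$. Set $X=(S_B)_\nu\subset\Gamma/2\Gamma$. Then one of the following holds:
\begin{enumerate}[(a)]
\item $K\subset S_B$; here $k=0$, $\nu\in S_B$ and $u\in X$;
\item $K\cap S_B^\perp=\la\nu\ra$; here $k=0$, $\nu\in S_B$ and $u\notin X^\perp$;
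\item $K\cap S_B^\perp=0$; here $\nu\notin S_B^\perp$ and $u\notin X^\perp$.
\end{enumerate}
To see that $u\notin X^\perp$ in (b) and (c), note that otherwise $[\sqrt2\varepsilon_1]^+$ would lie in $(S_B\cap\nu^\perp)^\perp=S_B^\perp+\la\nu\ra$.

Set $Y=X_u$. We apply Lemma \ref{Reduce} first to $u$ and then to $\nu$, using Proposition \ref{RW} (3). It shows that $\dim Y=k+2$, and that in each of (a), (b) and (c) the orbit of $S_B$ is determined by $Y$ up to permutations of the coordinates. The elements of $Y$ are doubly even words modulo $\one$.

Suppose that $Y$ contains a word of weight $8$. Since $2D_{16}\subset2\Gamma$, after a permutation and an even sign change $X$ contains the class of $v=(1^8,0^8)$. After applying an element of $\Hom(L,\Z_2)$, we get $[v/\sqrt2]^+\in S_B$. So $U$ contains $A\otimes V_{L'}^+$, where $L'=\sqrt2(\Gamma+\Z v/2)$. The lattice $\Gamma+\Z v/2$ contains $D_8\oplus D_8$ and the vectors $((\frac12)^8,0^8)$ and $(0^8,(\frac12)^8)$, hence it contains $E_8\oplus E_8$. Thus $U$ has a full subVOA $A^{\otimes3}$, which is excluded in Case (iii).

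Therefore each non-zero element of $Y$ is represented by a unique word of weight $4$. Two distinct such words are orthogonal and not disjoint, so they meet in two coordinates. Together with $0$, these words form a linear code of dimension $k+2$ whose non-zero words all have weight $4$. If its support has size $s$, then summing the weights gives
\[
4(2^{k+2}-1)=2^{k+1}s,
\]
so $k\le1$. For $k=0$, the code is spanned by $\{1,2,3,4\}$ and $\{3,4,5,6\}$, up to a permutation. For $k=1$, a third generator has one point in each of $\{1,2\}$, $\{3,4\}$, $\{5,6\}$ and one further point, so we may take it to be $\{1,3,5,7\}$.

Hence $k$ determines $Y$ up to a permutation. There is at most one orbit for each of (a), (b), (c) with $k=0$, and at most one for (c) with $k=1$.
\end{proof}

This completes the proof of Theorem \ref{Main}.

\begin{thebibliography}{DGM96}

\bibitem[ADL05]{ADL} T.~Abe, C.~Dong and H.~Li, Fusion rules for the vertex operator algebras $M(1)^+$ and $V_L^+$, {\it Comm. Math. Phys.} {\bf 253} (2005), 171--219.

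\bibitem[BLS23]{BLS} K.~Betsumiya, C.H.~Lam and H.~Shimakura, Automorphism groups and uniqueness of holomorphic vertex operator algebras of central charge $24$, {\it Comm. Math. Phys.} (2023); arXiv:2203.15992.

\bibitem[BM12]{BM} K.~Betsumiya and A.~Munemasa, On triply even binary codes, {\it J. London Math. Soc.} {\bf 86} (2012), 1--16.

\bibitem[DGM96]{DGM} L.~Dolan, P.~Goddard and P.~Montague, Conformal field theories, representations and lattice constructions, {\it Comm. Math. Phys.} {\bf 179} (1996), 61--120.

\bibitem[DGH98]{DGH} C.~Dong, R.L.~Griess and G.~H\"ohn, Framed vertex operator algebras, codes and the moonshine module, {\it Comm. Math. Phys.} {\bf 193} (1998), 407--448.

\bibitem[DM04]{DM} C.~Dong and G.~Mason, Rational vertex operator algebras and the effective central charge, {\it Int. Math. Res. Not.} (2004), 2989--3008.

\bibitem[EMS20]{EMS} J.~van Ekeren, S.~M\"oller and N.R.~Scheithauer, Construction and classification of holomorphic vertex operator algebras, {\it J. Reine Angew. Math.} {\bf 759} (2020), 61--99.

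\bibitem[FLM88]{FLM} I.~Frenkel, J.~Lepowsky and A.~Meurman, Vertex operator algebras and the Monster, Academic Press, Boston, 1988.

\bibitem[La11]{Lam} C.H.~Lam, On the constructions of holomorphic vertex operator algebras of central charge $24$, {\it Comm. Math. Phys.} {\bf 305} (2011), 153--198.

\bibitem[LM22]{LM} C.H.~Lam and M.~Miyamoto, A lattice theoretical interpretation of generalized deep holes of the Leech lattice vertex operator algebra, arXiv:2205.04681.

\bibitem[LS12]{LS12} C.H.~Lam and H.~Shimakura, Quadratic spaces and holomorphic framed vertex operator algebras of central charge 24, {\it Proc. Lond. Math. Soc.} {\bf 104} (2012), 540--576.

\bibitem[LS15]{LS15} C.H.~Lam and H.~Shimakura, Classification of holomorphic framed vertex operator algebras of central charge 24, {\it Amer. J. Math.} {\bf 137} (2015), 111--137; arXiv:1209.4677.

\bibitem[LY07]{LY07} C.H.~Lam and H.~Yamauchi, A characterization of the moonshine vertex operator algebra by means of Virasoro frames, {\it Int. Math. Res. Not.} (2007).

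\bibitem[LY08]{LY08} C.H.~Lam and H.~Yamauchi, On the structure of framed vertex operator algebras and their pointwise frame stabilizers, {\it Comm. Math. Phys.} {\bf 277} (2008), 237--285.

\bibitem[Mi96]{Mi96} M.~Miyamoto, Griess algebras and conformal vectors in vertex operator algebras, {\it J. Algebra} {\bf 179} (1996), 523--548.

\bibitem[Mi98]{Mi98} M.~Miyamoto, Representation theory of code vertex operator algebra, {\it J. Algebra} {\bf 201} (1998), 115--150.

\bibitem[Mi04]{Mi04} M.~Miyamoto, A new construction of the moonshine vertex operator algebra over the real number field, {\it Ann. of Math.} {\bf 159} (2004), 535--596.

\bibitem[MS24]{MS} S.~M\"oller and N.R.~Scheithauer, A geometric classification of the holomorphic vertex operator algebras of central charge 24, {\it Algebra Number Theory} {\bf 18} (2024), 1891--1922.

\bibitem[Sc93]{Sc93} A.N.~Schellekens, Meromorphic $c=24$ conformal field theories, {\it Comm. Math. Phys.} {\bf 153} (1993), 159--185.

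\bibitem[Sh04]{Sh04} H.~Shimakura, The automorphism group of the vertex operator algebra $V_L^+$ for an even lattice $L$ without roots, {\it J. Algebra} {\bf 280} (2004), 29--57.

\bibitem[Sh11]{Sh11} H.~Shimakura, An $E_8$-approach to the moonshine vertex operator algebra, {\it J. London Math. Soc.} {\bf 83} (2011), 493--516.

\bibitem[Un26]{Un} Uniqueness of the moonshine vertex operator algebra, preprint (2026), arXiv:2612.27814.

\end{thebibliography}
\end{document}
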